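\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
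\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\title{The commuting scheme of a symmetric pair and a degree formula for moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degree of the commuting scheme of every complex symmetric pair. The answer is a sum over a Weyl group whose terms are read off from the root system. It comes from a formula for the multidegree of the zero fiber of the moment map of any visible stable representation, and it requires no irreducibility or complete intersection hypothesis. We deduce that the degree is odd exactly for the pairs of split rank. Finally, for the pairs $(\mathfrak{so}_{m+n},\mathfrak{so}_m\oplus\mathfrak{so}_n)$, we express the degree as a product.
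\end{abstract}

\maketitle

\section{Introduction}

A basic object attached to a symmetric space is the scheme of its commuting pairs of tangent vectors. Let $G$ be a connected complex reductive group with an involution $\theta$, let $K$ be the identity component of $G^\theta$, and let $\fg=\fk\oplus\fp$ be the eigenspace decomposition of the Lie algebra. The commuting scheme $\cc(\fp)$ of the symmetric pair $(\fg,\fk)$ is cut out in $\fp\times\fp$ by the equation $[x,y]=0$. The diagonal pair $(\fk\oplus\fk,\fk)$ gives the usual commuting scheme of the Lie algebra $\fk$. Other pairs give commuting symmetric matrices, or rectangular matrices with a simultaneous singular value decomposition and their limits.

The geometry of $\cc(\fp)$ depends strongly on the pair. In the diagonal case it is irreducible \cite{Ric79}. In general it has a unique component of maximal dimension, and for pairs of maximal rank it is a normal complete intersection \cite{Pan94}. It can also be reducible, and the list of pairs for which this happens was completed in \cite{Bul11}, after work including \cite{SY06, PY07}.

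Less is known about its degree. For $\gl_n$, the study of the degree was taken up in \cite{Knu05}. A link with the Brauer loop model was conjectured in \cite{dGN05} and proved in \cite{KZJ07}, which yields a formula for all $n$; see also \cite{GZJ22} for an approach through shuffle algebras. A symplectic analog was treated in \cite{PZJ16}. Recently, Goyal \cite{Goy26} gave a formula for the reductive Lie algebras in which the commuting scheme of a Borel subalgebra is a complete intersection. For non-diagonal pairs there are two elementary families. In maximal rank the degree is $2^{\dim\fk}$. In rank one the top component consists of the linearly dependent pairs, so the degree is $\dim\fp$. To our knowledge, no formula was available for a general symmetric pair.

In this paper we give one. Let $\fa\subseteq\fp$ be a Cartan subspace and $S$ a maximal torus of its centralizer in $K$. Let $T\supseteq S$ be a maximal torus of $K$, with Lie algebra $\ft$ and Weyl group $W$. Put
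\[c:=\dim T-\dim S,\qquad W_S:=\{w\in W: w(S)=S\}.\]
Fix a generic cocharacter $\lambda$ of $S$. Let $\Phi^+$ and $\Phi^0$ be the sets of roots of $K$ that are respectively positive and zero on $\lambda$. Let $\Delta^+$ be the multiset of weights of $\fp$ that are positive on $\lambda$.

Our main result is as follows:

\begin{theorem}\label{thm:main}
Let $(\fg,\fk)$ be any symmetric pair, and consider the rational function
\[
R:=\prod_{\alpha\in\Delta^+}(1-\alpha)^2\prod_{\gamma\in\Phi^0}(2+\gamma)\prod_{\beta\in\Phi^+}\frac{2+\beta}{\beta}
\]
on $\ft$. Then $\sum_{w\in W}w(R)$ is a polynomial, and
\[
\deg(\cc(\fp))=\frac{(-1)^{|\Delta^+|}\,2^{c}}{|W_S|}\,\Big(\sum_{w\in W}w(R)\Big)(0).
\]
\end{theorem}

For example, the theorem gives the degree $280$ for $(\gl_5,\gl_3\oplus\gl_2)$; see Section~\ref{sec:examples}. For a diagonal pair we have $S=T$ and $\Delta^+=\Phi^+$. The theorem then says that the formula of \cite[Theorem 1.2]{Goy26} holds without its hypothesis.

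The formula also determines the parity of the degree. Recall that a pair has split rank if $\rank\fg=\rank\fk+\dim\fa$. Since $\rank\fg=\dim S+\dim\fa$, this is the condition $c=0$. The diagonal pairs, $(\gl_{2n},\spp_{2n})$, $(\so_{2n},\so_{2n-1})$ and $(E_6,F_4)$ all have split rank.

\begin{corollary}\label{cor:parity}
The degree of $\cc(\fp)$ is divisible by $2^c$. It is odd if and only if $(\fg,\fk)$ has split rank.
\end{corollary}

The scheme $\cc(\fp)$ is the zero fiber of the moment map of the $K$-module $\fp$. We obtain Theorem~\ref{thm:main} from Theorem~\ref{thm:general}, which computes the multidegree of this fiber for every visible stable representation. The proof has two ingredients:
\begin{enumerate}
\item A vector bundle over the flag variety of the parabolic subgroup defined by $\lambda$, on which the equations define a cycle class of dimension exactly $\dim\cc(\fp)$.
\item An excess intersection computation over a general point of the top component.
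\end{enumerate}

In the diagonal case, the first ingredient is the doubled Grothendieck-Springer construction from which the degree is extracted in \cite{Goy26}. Keeping track of its equations when they fail to cut out the expected dimension is an idea that appears in \cite{Gin12}, and in the Hall algebras of \cite{SV13}. For a general symmetric pair, the resulting map to $\cc(\fp)$ need not be generically finite. We show that its general fiber is a union of flag varieties whose excess bundle is the cotangent bundle. A signed Euler characteristic therefore takes the place of the degree of the map.

For the real Grassmannians a smaller construction is available, and it leads to a product. Let $s_{\delta_n}$ be the Schur function of the staircase partition $\delta_n=(n,n-1,\dots,1)$.

\begin{theorem}\label{thm:grass}
For the pair $(\so_{m+n},\so_m\oplus\so_n)$ with $m\geq n\geq1$, we have
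\[
\deg(\cc(\fp))=2^{\binom n2}\,s_{\delta_n}(1^m)=2^{\binom n2}\prod_{\substack{i,j\geq1\\ i+j\leq n+1}}\frac{m+j-i}{2(n-i-j)+3}.
\]
\end{theorem}

\subsection{Future directions}
The degree only sees the component of maximal dimension, and we do not determine the degrees of the smaller components. Nor do we obtain the Hilbert series of $\cc(\fp)$, which depends on those components as well. It would also be desirable to have a formula without signs for every pair, as Theorem~\ref{thm:grass} provides for one family.

\subsection{Structure of the paper}
Section~\ref{sec:back} collects the facts we need about moment maps. In Section~\ref{sec:formula}, we state and prove the multidegree formula. In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:parity} and work out three examples. Section~\ref{sec:grass} contains the proof of Theorem~\ref{thm:grass}. The data entering Theorem~\ref{thm:main} for the other classical pairs are listed in Appendix~\ref{sec:data}.

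\section{Background and notation}\label{sec:back}

We work over $\CC$. Let $K$ be a connected reductive group and $V$ a finite dimensional $K$-module. Put $N:=V\oplus V^*$. The moment map is
\[\mu:N\to\fk^*,\qquad \mu(v,\xi)(a)=\langle\xi,av\rangle,\]
and we write $\cc:=\mu^{-1}(0)$ for its scheme theoretic zero fiber. An element $a\in\fk$ annihilates the image of $d\mu$ at $z=(v,\xi)$ exactly when $av=0$ and $a\xi=0$. Hence
\begin{equation}\label{eq:dmu}
d\mu_z(N)=\fk_z^{\perp}\subseteq\fk^*,
\end{equation}
where $\fk_z$ is the isotropy algebra of $z$.

\begin{definition}
The module $V$ is \emph{visible} if every fiber of the quotient map $V\to V/\!\!/K$ contains finitely many orbits. It is \emph{stable} if the general fiber is a single orbit.
\end{definition}

For a symmetric pair, the module $\fp$ is visible and stable, and its generic stabilizer is the centralizer $Z_K(\fa)$ \cite{KR71}. A non-degenerate symmetric form on $\fg$ that is invariant under $G$ and $\theta$ identifies $\fp^*$ with $\fp$, $\fk^*$ with $\fk$, and $\mu$ with the bracket. So in this case $\cc=\cc(\fp)$. More generally, the degree one part of any periodic grading of a semisimple Lie algebra is visible, and it is stable when its general element is semisimple \cite{Vin76}.

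From now on, $V$ is visible and stable. Set
\[r:=\dim V/\!\!/K,\qquad d:=\dim V+r.\]
By Luna's slice theorem \cite{Lun73} and generic smoothness, $V/\!\!/K$ has a smooth dense open subset with the following properties: the quotient map is smooth over it, each fiber is one closed orbit, and all stabilizers are conjugate to a fixed reductive subgroup $H$. Let $V^\circ\subseteq V$ be the preimage of this subset, and let $\cc^\circ:=\cc\cap(V^\circ\times V^*)$.

The next lemma is standard (compare \cite{Pan94}). We recall the proof.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item If $v\in V^\circ$, then $V\simeq\fk/\fk_v\oplus\CC^r$ as a $K_v$-module, with trivial action on $\CC^r$. If $z=(v,\xi)\in\cc^\circ$, then $K_z=K_v$.
\item The scheme $\cc^\circ$ is smooth and irreducible of dimension $d$.
\item We have $\dim(\cc\setminus\cc^\circ)<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
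The derivative of the quotient map identifies $V/\fk v$ with a tangent space of $V/\!\!/K$, so $K_v$ acts trivially on $V/\fk v$. Since $K_v$ is reductive, the decomposition in (1) follows. The equation $\mu(v,\xi)=0$ says that $\xi\in(V/\fk v)^*$, so $K_v$ fixes $\xi$.

The same description shows that the variety underlying $\cc^\circ$ is a vector bundle of rank $r$ over $V^\circ$. By \eqref{eq:dmu} and (1), each Zariski tangent space of $\cc^\circ$ has dimension $2\dim V-(\dim V-r)=d$. This proves (2).

Finally, each fiber of $\cc\to V/\!\!/K$ is a finite union of conormal bundles of orbits, so it has dimension $\dim V$. The set $\cc\setminus\cc^\circ$ lies over a subset of dimension less than $r$, which proves (3).
\end{proof}

Thus the closure $\cc_0$ of $\cc^\circ$ is the only component of $\cc$ of dimension $d=\dim\cc$, and it has multiplicity one.

Given a cocharacter $\lambda$ of $K$ and a module $E$, we write $E_0$, $E_{>0}$, $E_{\geq0}$ and so on for the corresponding sums of weight spaces of $\lambda$. Let $Q=L\ltimes U$ be the parabolic subgroup defined by $\lambda$, so that $L$ and $U$ have Lie algebras $\fk_0$ and $\fk_{>0}$. We will need the following case of \cite[Theorem 3.3]{BMRT13}.

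\begin{lemma}\label{lem:limit}
Suppose that $v\in V_{\geq0}$ has a closed $K$-orbit, and let $v_0$ be its component in $V_0$. Then $v\in Uv_0$.
\end{lemma}

\begin{proof}
The point $v_0=\lim_{t\to0}\lambda(t)v$ lies in $Kv$. The intersection $Y:=Kv\cap(v_0+V_{>0})$ contains the smooth variety $Uv_0$. Its tangent space at $v_0$ is contained in
\[\fk v_0\cap V_{>0}=\fk_{>0}\,v_0=T_{v_0}(Uv_0).\]
Therefore $Uv_0$ contains a neighborhood of $v_0$ in $Y$. The points $\lambda(t)v$ lie in $Y$ and tend to $v_0$, so one of them lies in $Uv_0$. Since $Uv_0$ is stable under $\lambda$, it contains $v$.
\end{proof}

\section{A root theoretic formula for the multidegree}\label{sec:formula}

Let $S$ be a maximal torus of $H$, with Lie algebra $\fs$, and let $T\supseteq S$ be a maximal torus of $K$. Define $W$, $W_S$ and $c$ as in the introduction. We choose a cocharacter $\lambda$ of $S$ that is generic in the following sense: a weight of $\fk$ or of $V$ vanishes on $\lambda$ only if it is trivial on $S$. Then
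\[L=Z_K(S),\qquad V_0=V^S.\]
Define $\Phi^+$ and $\Phi^0$ as before. Let $\Delta^+$ and $\Delta^-$ be the multisets of weights of $V_{>0}$ and $V_{<0}$, and let $W_L\subseteq W$ be the Weyl group of $L$.

The torus $\widetilde T:=T\times\GG_m^2$ acts on $N$, where the two extra factors scale $V$ and $V^*$ with weights $A$ and $B$ respectively. The map $\mu$ is equivariant if $\GG_m^2$ acts on $\fk^*$ with weight $A+B$.

\subsection{Multidegrees and localized Chern classes}\label{sec:chern}
We use equivariant Chow groups \cite{EG98a}. The group $A_*^{\widetilde T}(N)$ is the polynomial ring over $\ZZ$ on the weight lattice of $\widetilde T$, and the class of a submodule $N'$ is the product of the weights of $N/N'$. The multidegree $\mdeg(\cc)$ is the class of $\cc_0$ in this ring. Setting the weights of $T$ to $0$ and $A=B=1$ turns it into the degree of $\cc$ (see \cite[Chapter 8]{MS05}).

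In the top dimension, the equivariant Chow group of a scheme is freely generated by the components of that dimension. So Lemma~\ref{lem:generic} gives
\begin{equation}\label{eq:top}
A_d^{\widetilde T}(\cc)=A_d(\cc)=\ZZ\cdot[\cc_0].
\end{equation}

Let $\sigma$ be an invariant section of an equivariant vector bundle $\ee$ on a smooth variety $\xx$, and let $\zz$ be its zero scheme. Whatever the dimension of $\zz$, there is a localized top Chern class
\[[\sigma]\in A^{\widetilde T}_{\dim\xx-\rank\ee}(\zz).\]
It has the following properties \cite[Section 14.1 and Theorem 6.3]{Ful98}:
\begin{itemize}
\item Its pushforward to $\xx$ is $c_{\mathrm{top}}(\ee)\cap[\xx]$.
\item Its restriction to a smooth open subscheme $\zz'\subseteq\zz$ is $c_{\mathrm{top}}(\coker d\sigma)\cap[\zz']$, where $d\sigma:T\xx|_{\zz'}\to\ee|_{\zz'}$ is the derivative of the section.
\end{itemize}

Finally, let $E$ be a $(Q\times\GG_m^2)$-module and let $e(E)$ be the product of its weights. The tangent weights of $K/Q$ at the base point are $-\beta$ for $\beta\in\Phi^+$. The localization formula \cite{EG98b} therefore reads
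\begin{equation}\label{eq:bott}
\int_{K/Q}c_{\mathrm{top}}(K\times_QE)=\frac{(-1)^{|\Phi^+|}}{|W_L|}\sum_{w\in W}w\left(\frac{e(E)}{\prod_{\beta\in\Phi^+}\beta}\right).
\end{equation}

\subsection{The multidegree of the zero fiber}
We can now state the general formula.

\begin{theorem}\label{thm:general}
Let $V$ be a visible stable module for a connected reductive group $K$, and put
\[
R(A,B):=\prod_{\alpha\in\Delta^-}(A+\alpha)\prod_{\alpha\in\Delta^+}(B-\alpha)\prod_{\gamma\in\Phi^0}(A+B+\gamma)\prod_{\beta\in\Phi^+}\frac{A+B+\beta}{\beta}.
\]
Then $\sum_{w\in W}w(R(A,B))$ is a polynomial, and
\[
\mdeg(\cc)=\frac{(-1)^{|\Delta^+|}(A+B)^c}{|W_S|}\sum_{w\in W}w(R(A,B)).
\]
\end{theorem}

The first assertion is elementary. Extend $\Phi^+$ to a positive system of $K$, and let $\Pi$ be the product of its roots. Then $\Pi\cdot R(A,B)$ is a polynomial. Hence $\Pi\sum_ww(R(A,B))$ is a $W$-alternating polynomial, and so it is divisible by $\Pi$.

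\subsection{Proof of Theorem~\ref{thm:general}}
We first construct a class of dimension $d$ on a scheme that is proper over $\cc$. By \eqref{eq:top}, it pushes forward to a multiple of $[\cc_0]$. We then find that multiple by working over $\cc^\circ$, and we finish by applying \eqref{eq:bott}.

The subspace $\fs\oplus\fk_{>0}$ of $\fk$ is $Q$-stable, because $L$ centralizes $\fs$. Consider its annihilator
\[\fe:=(\fs\oplus\fk_{>0})^\perp=\{\varphi\in(\fk^*)_{\geq0}:\varphi|_{\fs}=0\}.\]
Since $V_0=V^S$, every element of $\fs\oplus\fk_{>0}$ maps $V_{\geq0}$ into $V_{>0}$. Moreover $(V^*)_{\geq0}$ annihilates $V_{>0}$. Thus $\mu(N_{\geq0})\subseteq\fe$.

Define
\[\xx:=K\times_QN_{\geq0}\ \subseteq\ K/Q\times N,\]
and let $\ee$ be the pullback of $K\times_Q\fe$ to $\xx$. The map $\mu:N_{\geq0}\to\fe$ defines an invariant section $\sigma$ of $\ee$. Let $\zz$ be its zero scheme. The second projection restricts to a proper morphism
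\[\pi:\zz\to\cc,\]
which is equivariant for $K\times\GG_m^2$.

\begin{lemma}\label{lem:dimension}
We have $\dim\xx-\rank\ee=d$.
\end{lemma}

\begin{proof}
Write $\fl=\fk_0$. We have
\[\dim\xx=|\Phi^+|+\dim V+\dim V^S,\qquad \rank\ee=|\Phi^+|+\dim(\fl/\fs).\]
Since $S$ is a maximal torus of the reductive group $H$, we have $\fh^S=\fs$. Taking $S$-invariants in Lemma~\ref{lem:generic}(1) gives $\dim V^S=\dim(\fl/\fs)+r$, and the claim follows.
\end{proof}

Let $\nu$ be the dimension of the flag variety of the identity component $H^\circ$. Every $K$-orbit in $\cc^\circ$ contains a point with stabilizer $H$, so it suffices to study $\pi$ over such points.

\begin{lemma}\label{lem:fiber}
Let $z\in\cc^\circ$ have stabilizer $H$. The variety underlying $\pi^{-1}(z)$ is a finite disjoint union of $H^\circ$-orbits, each isomorphic to the flag variety of $H^\circ$. Its Euler characteristic is $|W_S|/|W_L|$.
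\end{lemma}

\begin{proof}
Write $z=(v,\xi)$. The variety in question is
\[F=\{gQ\in K/Q: g^{-1}z\in N_{\geq0}\}.\]
Let $gQ\in F$. The orbit of $v$ is closed, so by Lemma~\ref{lem:limit} we may multiply $g$ on the right by an element of $U$ and assume that $g^{-1}v\in V_0=V^S$. Then $gSg^{-1}$ lies in $K_v=H$, and it is a maximal torus there. Maximal tori of $H^\circ$ are conjugate, so $g\in H^\circ N_K(S)$. Conversely, if $g\in H^\circ N_K(S)$, then $g^{-1}z\in N^S\subseteq N_{\geq0}$. Therefore
\begin{equation}\label{eq:fiber}
F=\bigcup_{g\in N_K(S)/L}H^\circ\cdot gQ.
\end{equation}

For $g\in N_K(S)$, the stabilizer of $gQ$ in $H^\circ$ is the parabolic subgroup of $H^\circ$ defined by the cocharacter $g\lambda g^{-1}$ of $S$. Its Levi factor is $H^\circ\cap gLg^{-1}=H^\circ\cap L=S$, so it is a Borel subgroup. This proves the first claim.

The Euler characteristic of $F$ is the number of its $S$-fixed points. On the flag variety $H^\circ\cdot gQ$, these points form the set $N_{H^\circ}(S)\cdot gQ$. So the fixed points of $F$ form a single $N_K(S)$-orbit, that of the base point. The group $N_K(S)$ normalizes $L$, and $L$ is its own normalizer in $Q$. Hence this orbit is $N_K(S)/L$. Finally, conjugacy of the maximal tori of $L$ gives $N_K(S)/L\simeq W_S/W_L$.
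\end{proof}

\begin{lemma}\label{lem:excess}
In the situation of Lemma~\ref{lem:fiber}, the restriction of $\coker d\sigma$ to $F$ is the cotangent bundle of $F$.
\end{lemma}

\begin{proof}
Both sheaves are $H^\circ$-equivariant. By \eqref{eq:fiber}, it suffices to compare their fibers at $gQ$ for $g\in N_K(S)$, as modules for the stabilizer. Replacing $z$ by $g^{-1}z$ and $H$ by $g^{-1}Hg$, which still has $S$ as a maximal torus, we may assume that $g=1$. The stabilizer is then the Borel subgroup $H^\circ\cap Q$, with Lie algebra $\fb=\fs\oplus\fh_{>0}$.

Over the big cell of $K/Q$, the variety $\xx$ is the product of that cell with $N_{\geq0}$, and $\sigma$ is given by $\mu$ on the second factor. Since $\lambda$ fixes $z$, the map $d\mu_z$ preserves $\lambda$-weights. So \eqref{eq:dmu} shows that the image of $d\sigma$ is
\[d\mu_z(N_{\geq0})=(\fh^\perp)_{\geq0}.\]
This is the kernel of the surjective restriction map $(\fk^*)_{\geq0}\to(\fh^*)_{\geq0}$. Under that map, $\fe$ is the preimage of
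\[\{\psi\in(\fh^*)_{\geq0}:\psi|_{\fs}=0\}=(\fh/\fb)^*.\]
Thus restriction identifies the cokernel of $d\sigma$ with $(\fh/\fb)^*$, equivariantly for $H^\circ\cap Q$. The latter module is the cotangent space of $F$.
\end{proof}

\begin{lemma}\label{lem:push}
In $A_d^{\widetilde T}(\cc)$, we have
\[\pi_*[\sigma]=(-1)^\nu\,\frac{|W_S|}{|W_L|}\,[\cc_0].\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dimension} and \eqref{eq:top}, the class $\pi_*[\sigma]$ is an integer multiple of $[\cc_0]$. To find the multiple, we may forget the torus action and restrict to any non-empty open subset $\cc'\subseteq\cc^\circ$.

By generic flatness, we can choose $\cc'$ so that $\zz':=\pi^{-1}(\cc')$ is flat over it. Then $\zz'$ has pure dimension $d+\nu$ by Lemma~\ref{lem:fiber}. By Lemmas~\ref{lem:dimension} and~\ref{lem:excess}, its Zariski tangent spaces $\ker d\sigma$ also have dimension $d+\nu$. So $\zz'$ is smooth. After shrinking $\cc'$, the morphism $\zz'\to\cc'$ is smooth as well, and in particular its fibers are reduced.

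It follows that $[\sigma]$ restricts to $c_\nu(\coker d\sigma)\cap[\zz']$, and that the required multiple is the degree of this Chern class on a fiber. By Lemma~\ref{lem:excess}, this degree is
\[\int_Fc_\nu(T^*F)=(-1)^\nu\chi(F).\]
Lemma~\ref{lem:fiber} completes the proof.
\end{proof}

It remains to push $[\sigma]$ forward to $N$. In $K/Q\times N$, the subbundle $\xx$ is the zero scheme of a regular section of the bundle associated with $N/N_{\geq0}$. Hence the image of $[\sigma]$ in $A_*^{\widetilde T}(N)$ is the integral \eqref{eq:bott} for the module
\[E=N/N_{\geq0}\ \oplus\ \fe.\]
The weights of $N/N_{\geq0}$ are $A+\alpha$ for $\alpha\in\Delta^-$ and $B-\alpha$ for $\alpha\in\Delta^+$. The weights of $\fe$ are $A+B+\beta$ for $\beta\in\Phi^+\cup\Phi^0$, together with $A+B$ repeated $c$ times. Comparing with Lemma~\ref{lem:push}, we get
\[
(-1)^\nu\,\frac{|W_S|}{|W_L|}\,\mdeg(\cc)=\frac{(-1)^{|\Phi^+|}(A+B)^c}{|W_L|}\sum_{w\in W}w(R(A,B)).
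\]
Counting positive $\lambda$-weights in Lemma~\ref{lem:generic}(1) gives $|\Delta^+|=|\Phi^+|-\nu$. This yields the sign in Theorem~\ref{thm:general} and completes its proof. \qed

\begin{remark}
The proof uses nothing about $\zz$ over the complement of $\cc^\circ$. Components of $\zz$ lying there may have any dimension. They cannot contribute to $\pi_*[\sigma]$, because their images have dimension less than $d$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section, $(\fg,\fk)$ is a symmetric pair, $V=\fp$ and $H=Z_K(\fa)$. The notation of Section~\ref{sec:formula} then agrees with that of the introduction.

\subsection{The degree and its parity}
Let $D(A,B)\in\ZZ[A,B]$ be obtained from $\mdeg(\cc(\fp))$ by setting the weights of $T$ to zero. Thus $\deg(\cc(\fp))=D(1,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The module $\fp$ is visible and stable, so Theorem~\ref{thm:general} applies. It is also self-dual, so $\Delta^-=-\Delta^+$. Hence $R(1,1)$ is the function $R$ of Theorem~\ref{thm:main}, and the formula follows by evaluating $D(1,1)$.
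\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
By Theorem~\ref{thm:general}, $(A+B)^c$ divides $D(A,B)$ in $\QQ[A,B]$. Since it is monic in $A$, it also does so in $\ZZ[A,B]$. Therefore $2^c$ divides $D(1,1)$.

Now suppose that $c=0$. Then $S=T$, so $\Phi^0$ is empty and $W_S=W$. Hence
\[R(1,-1)=\prod_{\alpha\in\Delta^+}(\alpha^2-1).\]
Every $W$-translate of this polynomial takes the value $(-1)^{|\Delta^+|}$ at the origin. So $D(1,-1)=1$. Since $D(1,1)\equiv D(1,-1)\pmod 2$, the degree is odd.
\end{proof}

\subsection{Examples}\label{sec:examples}
We use the coordinates of Appendix~\ref{sec:data}.

First consider $(\spp_4,\spp_2\oplus\spp_2)$, for which the general fiber of $\pi$ is a projective line. Here $c=1$, $|W_S|=2$, $|\Delta^+|=1$ and
\[R=(1-x-y)^2\,\frac{(1+x)(1+y)}{xy}.\]
The group $W$ changes the signs of $x$ and $y$. The coefficient of $xy$ in the numerator is $-1$, so $(\sum_ww(R))(0)=-4$ and the degree is $4$. This equals $\dim\fp$, as it must for a pair of rank one.

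Next consider $(\gl_4,\gl_2\oplus\gl_2)$, where $c=|W_S|=|\Delta^+|=2$. Since only the value at the origin is needed, we may restrict to the $W$-stable subspace $x_1=-x_2=x$, $y_1=-y_2=y$. There,
\[R=(1-x-y)^4\,\frac{(1+x)(1+y)}{xy}.\]
The coefficient of $xy$ in the numerator is $5$, so the degree is $\frac42\cdot4\cdot5=40$.

Finally consider $(\gl_5,\gl_3\oplus\gl_2)$, where $c=|W_S|=2$ and $|\Delta^+|=4$. On the hyperplane $y_1=-y_2=y$, we have
\[
R=f(y)\,\frac{1+y}{y}\prod_{i<j}\frac{2+x_i-x_j}{x_i-x_j},
\]
where
\[f(y):=(1-x_1-y)^2(1+x_2-y)^2\big((1+x_3)^2-y^2\big)^2.\]
Summing $f(y)(1+y)/y$ over $y\mapsto\pm y$ and then setting $y=0$ gives $2g$, where
\[
g:=f(0)+f'(0)=(1+x_3)^4\big(-3+4x_1-4x_2-x_1^2+4x_1x_2-x_2^2+x_1^2x_2^2\big).
\]
For a polynomial $h$ in $x_1,x_2,x_3$, put
\[\Lambda(h):=\left(\sum_{w\in\mathfrak S_3}w\Big(h\prod_{i<j}\frac{2+x_i-x_j}{x_i-x_j}\Big)\right)(0).\]
Expanding the product, we find that the non-zero values of $\Lambda$ on monomials are
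\begin{gather*}
\Lambda(1)=6,\qquad \Lambda(x_1)=12,\qquad\Lambda(x_3)=-12,\\
\Lambda(x_1^2)=\Lambda(x_3^2)=\Lambda(x_1x_2)=\Lambda(x_2x_3)=8,\qquad \Lambda(x_2^2)=\Lambda(x_1x_3)=-16,\\
\Lambda(x_{w(1)}^2x_{w(2)})=8\sgn(w)\quad(w\in\mathfrak S_3).
\end{gather*}
Adding the contributions of the parts of $g$ of degrees $0$, $1$, $2$ and $3$, we get
\[\Lambda(g)=-18+192-488+384=70.\]
Hence the degree is $\frac42\cdot2\cdot70=280$.

\section{Real Grassmannians}\label{sec:grass}

Let $(\fg,\fk)=(\so_{m+n},\so_m\oplus\so_n)$ with $m\geq n\geq1$. Then $\fp$ is the space of $m\times n$ matrices, $r=n$ and $d=mn+n$. The scheme $\cc(\fp)$ is given by the equations
\[XY^{\mathsf T}=YX^{\mathsf T},\qquad X^{\mathsf T}Y=Y^{\mathsf T}X.\]
The first equation says that the $m$ rows of the matrix $(X\,|\,Y)$ are pairwise orthogonal for the standard symplectic form on $\CC^{2n}$. We use this to replace $K/Q$ by a Lagrangian Grassmannian.

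\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Let $\mathrm{LG}$ be the Lagrangian Grassmannian of $\CC^{2n}$, with tautological bundle $\mathcal L$. Let $\xx$ be the total space of $\mathcal L^{\oplus m}$. A point of $\xx$ is a Lagrangian subspace together with a matrix $(X\,|\,Y)$ whose rows lie in it. The skew-symmetric matrix $\sigma:=X^{\mathsf T}Y-Y^{\mathsf T}X$ is a section of a trivial bundle of rank $\binom n2$ on $\xx$. Its zero scheme $\zz$ has a proper map $\pi$ to $\cc(\fp)$, and the class $[\sigma]$ has dimension
\[\binom{n+1}2+mn-\binom n2=d.\]

On the open subscheme of $\cc(\fp)$ where a given maximal minor of $X$ is invertible, the corresponding $n$ rows of $(X\,|\,Y)$ span a Lagrangian subbundle. The other rows are orthogonal to it, and so they lie in it. Therefore $\pi$ is an isomorphism over the locus where $X$ has rank $n$. This locus meets $\cc^\circ$, which is smooth of dimension $d$. By \eqref{eq:top}, we conclude that $\pi_*[\sigma]=[\cc_0]$.

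We now push forward to $\fp\times\fp$, equivariantly for scalar multiplication, and set the equivariant parameter equal to $1$. The entries of $\sigma$ have weight $2$, and $\CC^{2n}/\mathcal L\simeq\mathcal L^*$. So we obtain
\[
\deg(\cc(\fp))=2^{\binom n2}\int_{\mathrm{LG}}\Big(\sum_{k=0}^nc_k(\mathcal L^*)\Big)^m.
\]

By \cite[Section 6]{Pra91}, there is a ring homomorphism from the ring of Schur $Q$-functions to $H^*(\mathrm{LG})$ sending $Q_{(k)}$ to $c_k(\mathcal L^*)$. For a strict partition $\kappa$, it sends $Q_\kappa$ to the corresponding Schubert class if $\kappa_1\leq n$, and to zero otherwise. In particular, $Q_{\delta_n}$ maps to the class of a point. The Cauchy identity
\[\prod_{i=1}^m\sum_{k\geq0}Q_{(k)}z_i^k=\sum_\kappa P_\kappa(z_1,\dots,z_m)\,Q_\kappa\]
then shows that the integral equals $P_{\delta_n}(1^m)$. Moreover $P_{\delta_n}=s_{\delta_n}$; for these two facts, see \cite[Section III.8 and its Example 3]{Mac95}. This proves the first equality of the theorem. The second is the hook content formula \cite[Section I.3, Example 4]{Mac95}, since the box $(i,j)$ of $\delta_n$ has hook length $2(n-i-j)+3$.
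\end{proof}

\begin{remark}
For $n=2$, the degree is $\frac23(m^3-m)$. At $m=4$ this gives $40$. The pair $(\so_6,\so_4\oplus\so_2)$ is the semisimple part of $(\gl_4,\gl_2\oplus\gl_2)$, so this is an independent check of the second example in Section~\ref{sec:examples}.
\end{remark}

\appendix

\section{Root data for the classical pairs}\label{sec:data}

For a pair of maximal rank, such as $(\gl_n,\so_n)$ or $(\spp_{2n},\gl_n)$, the torus $S$ is trivial and Theorem~\ref{thm:main} reduces to $\deg(\cc(\fp))=2^{\dim\fk}$. The diagonal pairs and the real Grassmannians were discussed above. The four remaining classical families are listed below.

We write $x_i$ and $y_j$ for the standard coordinates on the Cartan subalgebras of the first and second factors of $\fk$, and we assume that $m\geq n$. In each case $\Phi^0$ is empty, and $\lambda$ is chosen so that $\Phi^+$ is the standard positive system of $\fk$. In the last row, $q:=\lfloor n/2\rfloor$.

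\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllcl}
\toprule
$(\fg,\fk)$ & equations of $\fs$ in $\ft$ & $\Delta^+$ & $c$ & $|W_S|$\\
\midrule
$(\gl_{2n},\spp_{2n})$ & none & $x_i\pm x_j\quad(i<j)$ & $0$ & $2^nn!$\\
\midrule
$(\gl_{m+n},\gl_m\oplus\gl_n)$ & $x_j=y_j\quad(j\leq n)$ & $x_i-y_j\quad(i<j)$ & $n$ & $n!\,(m-n)!$\\
 & & $y_j-x_i\quad(j<i)$ & & \\
\midrule
$(\spp_{2m+2n},\spp_{2m}\oplus\spp_{2n})$ & $x_j=y_j\quad(j\leq n)$ & $x_i-y_j\quad(i<j)$ & $n$ & $2^mn!\,(m-n)!$\\
 & & $y_j-x_i\quad(j<i)$ & & \\
 & & $x_i+y_j\quad(\text{all }i,j)$ & & \\
\midrule
$(\so_{2n},\gl_n)$ & $x_i=-x_{n+1-i}\quad(i\leq q)$ & $x_i+x_j\quad(i<j,\ i+j\leq n)$ & $q$ & $2^qq!$\\
 & & $-x_i-x_j\quad(i<j,\ i+j\geq n+2)$ & & \\
\bottomrule
\end{tabular}
\end{center}

For an arbitrary pair, including the exceptional ones, $\fs$ can be found from the roots of $\fg$ with respect to the centralizer of $\ft$. Choose a largest set of strongly orthogonal non-compact imaginary roots. Their Cayley transforms produce a maximally split Cartan subalgebra (see \cite[Section VI.7]{Kna02}), and one can take $\fs$ to be their common kernel in $\ft$.

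\end{document}
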